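\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DO}{\mathcal{D}_0}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\KC}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dq}{\hat d}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
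\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The $L^2$ completion of K\"ahler superspace]
{The $L^2$ Completion of K\"ahler Superspace and the Curvature Threshold
for Separating Riemannian Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Summary of results}

Fix a closed, connected, oriented manifold $M$ of dimension $n\ge2$. We
write $\M$ for its manifold of Riemannian metrics, $\D$ for its
diffeomorphism group, and $\DO\subset\D$ for the diffeomorphisms isotopic
to the identity. The $L^2$ metric gives a path $g_t$ in $\M$ the length
\[
  L(g_t)=\int_0^1\|\dot g_t\|_{g_t}\,dt,\qquad
  \|h\|_g^2=\int_M|h|_g^2\,\mu_g .
\]
Clarke \cite{Cl} determined the completion of $\M$. With Teichm\"uller
theory as his model, he proposed doing the same for superspace $\M/\D$.
Mio \cite{Mio} has recently shown that the distance induced on superspace
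sees nothing but the total volume. This raises two questions. What
survives for K\"ahler metrics, the class to which Teichm\"uller theory
generalizes? And how much control on curvature is needed for the distance
to distinguish all geometries?

For the first question, let $n=2m$, and let $\K$ be the set of all
K\"ahler structures $\kappa=(J,\omega)$ on $M$. Both the complex structure
and the K\"ahler class may vary. The length of a path in $\K$ is that of
the metrics $g_t=\omega_t(\cdot,J_t\cdot)$. On \emph{K\"ahler superspace}
$\K/\DO$ we have the pseudometric
\[
  \dq(\kappa_0,\kappa_1)=\inf\{L(\kappa_t)\mid \kappa_t\text{ is a path in
  $\K$ from $\kappa_0$ to $\varphi^*\kappa_1$, }\varphi\in\DO\}.
\]
We define the \emph{Hodge length} of a path by
\[
  L_H(\kappa_t)=\int_0^1\bigl\|[\dot\omega_t]^{1,1}\bigr\|\,dt,
\]
where the norm of a cohomology class is the $L^2$ norm of its harmonic
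representative. This length is computed from the cup product and the Hodge
decomposition alone. Our main result is an exact formula for $\dq$.

\begin{thmA}
  For all $\kappa_0,\kappa_1\in\K$, the distance $\dq(\kappa_0,\kappa_1)$
  is the infimum of the Hodge lengths of the paths in $\K$ from $\kappa_0$
  to $\kappa_1$.
\end{thmA}

So complex moduli and K\"ahler potentials can be changed at no cost, while
the K\"ahler class in general cannot. After points at distance zero are
identified, K\"ahler superspace has Hausdorff dimension at most $b_2(M)$
(Corollary~\ref{cor:dim}).

The proof also works with a fixed symplectic form. There the $L^2$ metric
is the metric of Fujiki and Donaldson, for which scalar curvature is a
moment map. Its quotient distance vanishes on every path component.

\begin{thmB}
  Let $J_0$ and $J_1$ be joined by a path of integrable complex structures
  compatible with a symplectic form $\omega$. For every $\epsilon>0$ there
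  is a Hamiltonian diffeomorphism $\varphi$ such that $J_0$ and
  $\varphi^*J_1$ are joined by such a path of length less than $\epsilon$.
\end{thmB}

Theorem A leads to a concrete description of the completion.

\begin{thmC}
  Let $\K'$ be a path component of $\K$ whose complex structures have
  unobstructed deformations and $h^{2,0}=0$. Then one of them has a
  K\"ahler cone $\KC$ containing the K\"ahler cones of all the others, and
  \[
    \dq(\kappa_0,\kappa_1)=d_H([\omega_0],[\omega_1])
    \qquad\text{for all }\kappa_0,\kappa_1\in\K',
  \]
  where $d_H$ is the Hodge length distance on $\KC$. The completion of
  $\K'/\DO$ is naturally identified with the nef cone $\overline{\KC}$,
  with all classes of volume zero collapsed to one point.
\end{thmC}

The hypotheses hold for Riemann surfaces, for rational surfaces, and, by
the Bogomolov--Tian--Todorov theorem \cite{Ti}, for simply connected
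Calabi--Yau manifolds with $h^{2,0}=0$. For K3 surfaces the completion is
instead a half-line (Example~\ref{eg:k3}).

Our answer to the second question needs no complex structure. Let
$\Ric_-\ge0$ be the negative part of the lowest Ricci eigenvalue. For
$p,\Lambda\in(0,\infty)$, put
\[
  \M_{p,\Lambda}=\Bigl\{g\in\M\Bigm|\int_M\Ric_-^p\,\mu_g\le\Lambda\Bigr\}.
\]
Let $d_{p,\Lambda}(g_0,g_1)\in[0,\infty]$ be the infimum of the lengths of
paths in $\M_{p,\Lambda}$ from $g_0$ to a metric isometric to $g_1$.

\begin{thmD}
  On every $M$, the pseudometric $d_{p,\Lambda}$ separates isometry
  classes for all $\Lambda$ if and only if $p>1$.
\end{thmD}

The threshold is independent of the dimension. The bound $\Lambda$ need
not be small, and nothing is assumed about diameter, collapsing or Sobolev
constants. In particular, the distance of Theorem B separates isometry
classes again once the Calabi energy is bounded along paths
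(Corollary~\ref{cor:calabi}).

\subsection{Motivation}

On a surface, the Weil--Petersson metric is obtained by restricting the
$L^2$ metric to hyperbolic metrics and dividing by $\DO$ \cite{Tr}. Clarke
\cite[Ch.~6]{Cl} studied the metrics that result from other choices of
representatives. In higher dimensions, hyperbolic metrics are replaced by
K\"ahler metrics of constant scalar curvature. These form the zero set of
the moment map of Fujiki \cite{Fu} and Donaldson \cite{Do}, and the
Weil--Petersson metric is the K\"ahler quotient of the $L^2$ metric.

In finite dimensions, the orbit space of a proper isometric action is a
metric space, whether or not one restricts to the zero set of a moment
map. Fujiki and Schumacher \cite{FS} proved that symplectomorphisms act
properly on K\"ahler structures in Sobolev topologies, so one might expect
the same here. Theorem B shows that this fails completely. Theorem D shows
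that an $L^2$ bound on the moment map is enough to separate geometries
again.

\subsection{Overview of previous work}

The $L^2$ metric goes back to Ebin \cite{Eb}. The result closest to
Theorem A is Mio's formula
\[
  \inf_{\varphi\in\DO}d(g_0,\varphi^*g_1)
  =\tfrac4{\sqrt n}\bigl|\sqrt{\Vol(M,g_0)}-\sqrt{\Vol(M,g_1)}\bigr|
\]
for the distance $d$ of $\M$ \cite{Mio}. It contains the case $m=1$ of
Theorem A. Its proof matches balls by a diffeomorphism and shrinks their
complement conformally, as in \cite[Prop.~4.1]{Cl}. For $m\ge2$ such paths
are not K\"ahler, and Theorem C shows that the answer is different.

Clarke and Rubinstein \cite{CR} treated a fixed complex structure and a
fixed K\"ahler class, without dividing by diffeomorphisms. There the $L^2$
metric is a multiple of Calabi's metric, its distance is nondegenerate, and
the completion is infinite-dimensional. The Hodge metric on the K\"ahler
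cone, usually divided by the volume, was studied by Huybrechts \cite{Hu},
Wilson \cite{Wi} and Magn\'usson \cite{Ma}. Magn\'usson realized it as the
$L^2$ metric on a family of K\"ahler metrics given by Yau's theorem. He
also showed that nef classes of positive volume lie at finite distance.

Vanishing distances on other infinite-dimensional spaces were found by
Eliashberg and Polterovich \cite{EP} and by Michor and Mumford \cite{MM}.
From the latter we take the idea of shortening a path by rapid
oscillation. Removing a fixed fraction of an error with each corrugation
is the scheme of Nash \cite{Na}.

Comparison geometry under integral Ricci bounds, as in Petersen and Wei
\cite{PW}, requires $p>n/2$. Streets \cite{St} used $L^2$ length to
control distances along the gradient flow of $\int|\Rm|^2$, where
parabolic estimates are available. Our proof of Theorem D estimates the
derivative of a nonlinear flux, an idea we take from Cianchi and Maz'ya
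\cite{CM}. It ends with the known principle that diffusion determines a
manifold \cite{ABE}. The example at $p=1$ is a smoothing of the classical
operation of moving a branch point; see, e.g., \cite{CDF}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the facts we quote.
Section~\ref{sec:first} proves the lower bound in Theorem A and isolates
the part of the length that must be removed. Section~\ref{sec:corr}
removes it, which proves Theorems A and B. Theorem C is proved in
Section~\ref{sec:compl}. Section~\ref{sec:curv} proves Theorem D and is
independent of Sections~\ref{sec:first}--\ref{sec:compl}.

\subsection{Outlook}

Theorem A holds for all compact K\"ahler manifolds, but we work out the
completion only in Theorem C and Example~\ref{eg:k3}. In the remaining
cases this is a finite-dimensional problem about a variation of Hodge
structure. We also do not determine the completion of
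$\M_{p,\Lambda}/\D$ for $p>1$. In view of Theorem D, this seems the
natural form of Clarke's problem to consider next.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

All paths are piecewise smooth. All tensors, including two-forms, carry
the tensor norm, so $|\omega|^2=|g|^2=n$. We put $d^cf=-df\circ J$. The
completion of a pseudometric space is taken after identifying points at
distance zero. If $\varphi_t$ is the flow of a time-dependent vector field
$X_t$, then
\begin{equation}\label{eq:gauge}
  \partial_t(\varphi_t^*g_t)=\varphi_t^*(\dot g_t+\Lie_{X_t}g_t).
\end{equation}
So the length of $\varphi_t^*g_t$ can be computed without knowing the
flow. We use one estimate from Clarke's thesis.

\begin{lem}[{\cite[Lemma 3.3]{Cl}}]\label{lem:vol}
  For every path $g_t$ in $\M$ and every measurable $Y\subseteq M$,
  \[
    \bigl|\sqrt{\Vol(Y,g_1)}-\sqrt{\Vol(Y,g_0)}\bigr|
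    \le\tfrac{\sqrt n}4L(g_t).
  \]
\end{lem}

\subsection{K\"ahler cones}

Let $\KC(J)\subset H^2(M,\R)$ be the K\"ahler cone of $J$. Put
$V(\alpha)=\alpha^m/m!$, and write $V'$ and $V''$ for the derivatives of
$V$ at $\alpha=[\omega]$. By the Hodge--Riemann relations, the $L^2$
product of the harmonic representatives of two real $(1,1)$-classes is
\begin{equation}\label{eq:hodge}
  \langle\beta,\theta\rangle_\alpha
  =2\Bigl(\frac{V'(\beta)V'(\theta)}{V}-V''(\beta,\theta)\Bigr);
\end{equation}
see \cite[Prop.~1.1]{Ma}. The factor $2$ comes from our norm convention.
We also need the following facts.
\begin{enumerate}
\item[(K1)] For K\"ahler classes $\alpha,\theta$, the sequence
  $\alpha^j\theta^{m-j}$ is log-concave in $j$. These are the
  Khovanskii--Teissier inequalities; see \cite{FX}.
\item[(K2)] Let $m\ge2$. If $\alpha,\alpha'\in\overline{\KC(J)}$ have
  positive volume and $\alpha^{m-1}=(\alpha')^{m-1}$, then
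  $\alpha=\alpha'$. Indeed, such classes are big \cite[Thm.~0.4]{DP}, so
  \cite[Thm.~2.1]{FX} applies.
\item[(K3)] Consider a holomorphic family of compact K\"ahler manifolds
  over an irreducible base. Off a countable union of proper analytic
  subsets, the K\"ahler cones are invariant under the $(1,1)$-part of the
  Gauss--Manin connection \cite[Thm.~0.8]{DP}.
\end{enumerate}

\subsection{Deformations}\label{sec:def}

Every complex structure $J$ on $M$ has a Kuranishi family $J_\zeta$,
$\zeta\in B$, with $J_0=J$ \cite{Ku}. This is a holomorphic family over an
analytic subset $B$ of a ball, and it has the following property. Given a
neighborhood of $0$ in $B$, every complex structure sufficiently
$C^\infty$-close to $J$ equals $\varphi^*J_\zeta$, with $\zeta$ in that
neighborhood and $\varphi\in\DO$. If $J$ is unobstructed, $B$ is a ball.
If $J$ is K\"ahler, we shrink $B$ so that all $J_\zeta$ are K\"ahler and
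have the same Hodge numbers \cite{KS}. The next lemma is standard.

\begin{lem}\label{lem:lift}
  Let $J_s$ be a smooth family of K\"ahler complex structures over a
  connected manifold $S$. Let $\alpha_s$ be a smooth family of real
  classes of type $(1,1)$ for $J_s$. The set of $s$ with
  $\alpha_s\in\KC(J_s)$ is open, and over it there is a smooth family of
  K\"ahler forms $\omega_s\in\alpha_s$.
\end{lem}

\begin{proof}
  Choose closed forms $\sigma_s\in\alpha_s$, smooth in $s$, with
  $\sigma_{s_0}$ K\"ahler. The form $\sigma_s^{0,2}$ is
  $\bar\partial_s$-exact. Since $h^{0,2}$ is constant, the Green operators
  $G_s$ of a smooth family of Hermitian metrics depend smoothly on $s$.
  Put $\beta_s=\bar\partial_s^*G_s\sigma_s^{0,2}$. Then
  $\sigma_s-d(\beta_s+\bar\beta_s)$ has type $(1,1)$. It equals
  $\sigma_{s_0}$ at $s_0$, so it is positive nearby. A partition of unity
  on $S$ patches these local families.
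\end{proof}

\section{First metric properties of $\K$}\label{sec:first}

In this section we split the length of a path into two parts, and we see
that the Hodge length accounts exactly for one of them. For a $2$-tensor
$h$, let $h^\pm=\frac12(h\pm h(J\cdot,J\cdot))$. These tensors are
pointwise orthogonal. For a path in $\K$, set
\[
  L^\pm(\kappa_t)=\int\|\dot g_t^\pm\|_{g_t}\,dt,
  \qquad\text{so that}\qquad
  \max(L^+,L^-)\le L\le L^++L^-.
\]

\begin{lem}\label{lem:harm}
  Every path $\kappa_t$ satisfies $L_H\le L^+$. Moreover, there is an
  isotopy $\varphi_t$, starting at the identity, with
  $L^+(\varphi_t^*\kappa_t)=L_H(\kappa_t)$.
\end{lem}

\begin{proof}
  We have $\dot g=\dot\omega(\cdot,J\cdot)+\omega(\cdot,\dot J\cdot)$, and
  $\dot J$ anticommutes with $J$. Hence
  $\dot g^+=\dot\omega^{1,1}(\cdot,J\cdot)$. Harmonic projection is
  orthogonal and preserves types, which gives the inequality.

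  Next write $\dot\omega_t=\eta_t+d\gamma_t$, with $\eta_t$ harmonic and
  $\gamma_t$ piecewise smooth in $t$. Let $\varphi_t$ be the flow of the
  field defined by $\iota_{X_t}\omega_t=-\gamma_t$. Then
  $\partial_t(\varphi_t^*\omega_t)=\varphi_t^*\eta_t$ is harmonic for
  $\varphi_t^*g_t$, so equality holds for the new path. The Hodge length is
  unchanged, because $\DO$ acts trivially on cohomology.
\end{proof}

A path inside a $\DO$-orbit has Hodge length zero. The lemma therefore
gives
\begin{equation}\label{eq:lower}
  \dq(\kappa_0,\kappa_1)\ge\inf L_H(\kappa_t),
\end{equation}
with the infimum taken over paths from $\kappa_0$ to $\kappa_1$. For the
reverse inequality, we must make $L^-$ small while hardly increasing
$L^+$.

\section{Corrugations and the distance formula}\label{sec:corr}

The idea is as follows. Take a family of closely spaced real
hypersurfaces with unit normal $e_1$. By changing the K\"ahler potential,
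we can make the complex line spanned by $e_1$ and $Je_1$ very small in a
thin layer around each hypersurface. This costs almost nothing. The
component $\dot g(e_1,Je_1)$ of the velocity is a shear along the
hypersurfaces. A vector field can move all of this shear into the layers,
where there is almost no volume to measure it. Afterwards we remove the
layers again. One such round eliminates a fixed fraction of $\dot g^-$.

\subsection{The velocity of a corrugated path}\label{sec:twoscale}

Let $\kappa_t$ be a smooth path over a compact interval $I$. Let $U$ be an
open set that is relatively compact in a coordinate ball, and let $\rho$
be a nonconstant linear function of the coordinates. Put
$\ell=|d\rho|_{g_t}^{-1}$. On the ball, choose a $g_t$-orthonormal frame
$e_1,\dots,e_n$, smooth in $(t,x)$, with $Je_{2i-1}=e_{2i}$ and with dual
coframe satisfying $e^1=\ell\,d\rho$. Then $e^2=\ell\,d^c\rho$. Writing
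$\dot e^i=\sum_jA^i_je^j$, we have
\begin{equation}\label{eq:frame}
  \dot g_{ij}=A^i_j+A^j_i,\qquad A^1_j=0\ \ (j\ne1),\qquad
  \dot\ell=\ell A^1_1,\qquad \dot\omega(e_1,e_2)=A^1_1+A^2_2 .
\end{equation}
Define $v=\sum_{j\ge3}v^je_j$ by $\iota_v\omega=-\sum_{j\ge3}A^2_je^j$.

A corrugation is specified by two smooth functions $a(t,x,s)>0$ and
$y(t,x,s)$ of period $1$ in $s$. We require that
\[
  \int_0^1a\,ds=1,\qquad\int_0^1ay\,ds=0,
\]
and that $a=1$ and $y=0$ for $x$ outside a compact subset of $U$. Let $b$,
$c$ and $H$ be the periodic functions of mean zero in $s$ with
\[
  \partial_sb=a-1,\qquad\partial_sc=b,\qquad
  \partial_sH=\ell^2(b\,\dot g_{12}-ay),
\]
and put $\nu=\partial_s(\dot b/a)$. For $\delta>0$, substitute
$s=\rho(x)/\delta$ and define
\begin{gather}
  \gamma^\delta=d^c(\delta^2\ell^2c),\qquad
  \omega^\delta=\omega+d\gamma^\delta,\qquad
  g^\delta=\omega^\delta(\cdot,J\cdot),\notag\\
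  \iota_{X^\delta}\omega^\delta=-\dot\gamma^\delta+d(\delta^2H)
  +\delta\,\ell\,b\,\dot\omega(e_1,e_2)\,e^2.\label{eq:X}
\end{gather}
Both $\gamma^\delta$ and $X^\delta$ are extended by zero outside $U$.

\begin{lem}\label{lem:twoscale}
  For small $\delta$, the pair $(J_t,\omega^\delta_t)$ is a path in $\K$.
  Uniformly in $t$,
  \[
    \lim_{\delta\to0}
    \bigl\|(\dot g^\delta+\Lie_{X^\delta}g^\delta)^\pm\bigr\|^2_{g^\delta}
    =\int_M\int_0^1|\Theta^\pm|_g^2\,ds\,\mu_g .
  \]
  Here $\Theta$ is the symmetric tensor that equals $\dot g$ outside $U$
  and has the following components on $U$, where $j,k\ge3$:
  \begin{align*}
    \Theta_{11}&=\sqrt a\,(\dot g_{11}-\nu), &
    \Theta_{1j}&=\dot g_{1j}+(a-1)v^j,\\
    \Theta_{22}&=\sqrt a\,(\dot g_{22}+\nu), &
    \Theta_{2j}&=\dot g_{2j}+(a-1)A^2_j,\\
    \Theta_{12}&=\sqrt a\,(\dot g_{12}+\partial_sy), &
    \Theta_{jk}&=\sqrt a\,\dot g_{jk}.
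  \end{align*}
\end{lem}

\begin{proof}
  Call a family of tensors \emph{oscillating} if it has the form
  $T(t,x,\rho(x)/\delta,\delta)$, with $T$ periodic in the third variable
  and smooth up to $\delta=0$. Its \emph{leading term} is $T(t,x,s,0)$.
  The operators $\partial_t$ and $\delta\partial_{x_i}$ preserve this
  class. On leading terms they act as $\partial_t$ and
  $(\partial_{x_i}\rho)\partial_s$. Since $\rho$ is linear, the integral
  over $U$ of an oscillating density converges, uniformly in $t$, to the
  integral of the $s$-average of its leading term.

  Now $\gamma^\delta/\delta$ has leading term $\ell be^2$. So the leading
  terms of $\omega^\delta$ and $g^\delta$ are
  \[
    \omega^a=\omega+(a-1)\,e^1\wedge e^2,\qquad
    g^a=g+(a-1)(e^1\otimes e^1+e^2\otimes e^2).
  \]
  The form $\omega^\delta$ is closed, and it has type $(1,1)$ because $J$
  is integrable. Since $a>0$, it is positive for small $\delta$.

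  By \eqref{eq:frame}, the leading term of $\dot\gamma^\delta/\delta$ is
  \[
    \ell\Bigl(\dot b\,e^2+b\,\dot\omega(e_1,e_2)\,e^2+b\,\dot g_{12}\,e^1
    +b\sum_{j\ge3}A^2_je^j\Bigr).
  \]
  Thus $\delta^{-1}$ times the right side of \eqref{eq:X} has leading term
  $\ell(-\dot b\,e^2-ay\,e^1+b\,\iota_v\omega)$. It follows that
  $X^\delta/\delta$ is oscillating, with leading term
  $\ell\bigl(-(\dot b/a)e_1+ye_2+bv\bigr)$. Consequently
  $\dot g^\delta+\Lie_{X^\delta}g^\delta$ is oscillating, with leading term
  \[
    T=\partial_tg^a-\frac{\dot b}a\,\partial_sg^a
    +e^1\otimes g^a(Z,\cdot)+g^a(Z,\cdot)\otimes e^1,
  \]
  where $Z=-\nu e_1+(\partial_sy)e_2+(a-1)v$. Using
  $\dot a-(\dot b/a)\partial_sa=a\nu$ and \eqref{eq:frame}, we get
  \begin{align*}
    T_{11}&=a(\dot g_{11}-\nu), & T_{22}&=a(\dot g_{22}+\nu), &
    T_{12}&=a(\dot g_{12}+\partial_sy),\\
    T_{1j}&=A^j_1+(a-1)v^j, & T_{2j}&=aA^2_j+A^j_2, &
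    T_{jk}&=\dot g_{jk}.
  \end{align*}
  The frame $e_1/\sqrt a,\,e_2/\sqrt a,\,e_3,\dots,e_n$ is orthonormal for
  $g^a$, and $J$ has the same matrix in it as in the original frame. Also
  $\mu_{g^a}=a\mu_g$. The components of $T$ in this frame, multiplied by
  $\sqrt a$, are the $\Theta_{ij}$. Averaging over $s$ finishes the proof.
\end{proof}

The construction is local, so it can be carried out on finitely many
disjoint sets $U$ at once.

\subsection{The choice of profile}

We need a function $a$ that is cheap to create, is close to $1$ on
average, and is very small somewhere. For a family $a_\sigma(s)$, we
define $b_\sigma$ and $\nu_\sigma$ as above, with $\sigma$ in the role of
$t$.

\begin{lem}\label{lem:profile}
  Let $\theta>0$. There are a smooth family $a_\sigma$, $\sigma\in[0,1]$,
  of positive functions with $a_0=1$, and a smooth function $k$, all of
  period $1$ and mean $1$, such that
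  \[
    \int_0^1\Bigl(\int_0^1a_\sigma\nu_\sigma^2\,ds\Bigr)^{1/2}d\sigma
    <\theta,\qquad
    \int_0^1(a_1-1)^2\,ds<\theta^2,\qquad
    \int_0^1a_1k^2\,ds<\theta^2 .
  \]
\end{lem}

\begin{proof}
  Let $0<w,\eta\le\frac12$. Take a smooth periodic function $j$ of mean
  $1$ with $0\le j\le2/\eta$, supported in an interval of length $\eta$ in
  each period. Put $p_\sigma=1-\sigma w+\sigma wj\ge\frac12$, and let
  $P_\sigma$ be the primitive of $p_\sigma-1$ with mean zero. Let
  $S_\sigma$ be the inverse of the map $z\mapsto s=z+P_\sigma(z)$, and set
  $a_\sigma=S_\sigma'$. Then $a_\sigma(s)=1/p_\sigma(z)$ and
  $a_\sigma\,ds=dz$.

  Since $\int(S_\sigma-s)\,ds=-\int P_\sigma(1+P_\sigma')\,dz=0$, we have
  $b_\sigma=S_\sigma-s$. Differentiating
  $S_\sigma+P_\sigma\circ S_\sigma=s$ in $\sigma$ gives
  $\partial_\sigma b_\sigma/a_\sigma=-(\partial_\sigma P_\sigma)(z)$.
  Hence $\nu_\sigma(s)=-(\partial_\sigma\log p_\sigma)(z)$. This is bounded
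  in absolute value by $2w$ off the support of $j$, and by
  $2w+\min(1/\sigma,2/\eta)$ on it. The first integral is therefore at most
  $2w+\sqrt\eta\,(1+\log(2/\eta))$.

  Since $a_1\le1/(1-w)$, the second integral is $\int a_1^2\,ds-1\le2w$.
  With $k=a_1^{-1}/\int a_1^{-1}ds$, the third is
  $1/\int p_1^2\,dz\le\eta/w^2$. Choose first $w$ and then $\eta$ small.
\end{proof}

\subsection{Shortening a path}

\begin{prop}\label{prop:step}
  Let $\kappa_t$, $t\in[0,1]$, be a path in $\K$, and let $\epsilon>0$.
  There are $\varphi\in\DO$ and a path $\tilde\kappa_t$ from $\kappa_0$ to
  $\varphi^*\kappa_1$ with
  \[
    L^+(\tilde\kappa_t)\le L^+(\kappa_t)+\epsilon,\qquad
    L^-(\tilde\kappa_t)\le\sqrt{1-\tfrac1m}\;L^-(\kappa_t)+\epsilon .
  \]
  If $\omega_t\equiv\omega$, we can arrange that
  $\tilde\omega_t\equiv\omega$ and that $\varphi$ is Hamiltonian.
\end{prop}

\begin{proof}
  We may treat each smooth piece separately, so assume $\kappa_t$ is
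  smooth.

  We first choose the directions of corrugation. The tensor
  $\dot g^-(\cdot,J\cdot)$ is symmetric and has the same norm as
  $\dot g^-$, while $\dot g^+(e,Je)=0$ for every vector $e$. So at each
  $(t,x)$ there is a unit vector $e$ with
  $2\dot g(e,Je)^2\ge|\dot g^-|^2/m$.

  Fix $\epsilon'>0$. By continuity and compactness, we can divide $[0,1]$
  into finitely many intervals $I$ with the following property. For each
  $I$ there are finitely many disjoint open sets $U$, covering $M$ up to a
  nullset and equipped with functions $\rho$ and frames as in
  Subsection~\ref{sec:twoscale}, such that
  \[
    2\dot g_{12}^2\ge\tfrac1m|\dot g^-|^2-\epsilon'^2
    \qquad\text{on }I\times U .
  \]
  Put $h=\dot g-\dot g_{12}(e^1\otimes e^2+e^2\otimes e^1)$. The
  subtracted tensor is $J$-anti-invariant, so
  \begin{equation}\label{eq:h}
    h^+=\dot g^+,\qquad
    |h^-|^2\le(1-\tfrac1m)|\dot g^-|^2+\epsilon'^2 .
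  \end{equation}
  In what follows, $C$ may depend on all the choices made so far.

  Now fix one interval $I=[t_0,t_1]$. Take $a_\sigma$ and $k$ from
  Lemma~\ref{lem:profile}. Let $\chi:M\to[0,1]$ be smooth, with compact
  support in the union of the sets $U$. We concatenate three corrugated
  paths, all with the same $\delta$.
  \begin{enumerate}
  \item Over the constant path $\kappa_{t_0}$, with time
    $\sigma\in[0,1]$, use $a=a_{\sigma\chi(x)}$ and $y=0$. Where $\chi=1$,
    we have $|\Theta|^2=2a_\sigma\nu_\sigma^2$.
  \item Over $\kappa_t$, $t\in I$, use $a=a_{\chi(x)}$, and determine $y$
    by $\partial_sy=\chi\,\dot g_{12}(k-1)$ and $\int ay\,ds=0$. Here
    $\nu=0$. Where $\chi=1$, we have $\Theta_{12}=\sqrt{a_1}\,k\,\dot
    g_{12}$, and so
    \[
      |\Theta-h|\le C\bigl(|a_1-1|+\sqrt{a_1}\,|k|\bigr).
    \]
  \item Over the constant path $\kappa_{t_1}$, run (1) backwards.
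  \end{enumerate}
  The pieces fit together, because $\gamma^\delta$ depends only on the
  current values of $J$, $\omega$ and $a$. The resulting path starts at
  $\kappa_{t_0}$ and ends at $\kappa_{t_1}$.

  Concatenate these paths over all $I$, and pull back by the flow of
  $X^\delta$. This defines $\tilde\kappa_t$ and $\varphi$. Once the profile
  is fixed, $\Theta$ is bounded independently of $\chi$. Choose $\chi$ so
  that $\{\chi\ne1\}$ has sufficiently small volume, and then choose
  $\delta$ sufficiently small. By \eqref{eq:gauge} and Lemmas
  \ref{lem:twoscale} and~\ref{lem:profile},
  \[
    L^\pm(\tilde\kappa_t)\le\int_0^1\|h^\pm\|_{g_t}\,dt+C\theta .
  \]
  By \eqref{eq:h}, the required bounds hold if $\epsilon'$, and after it
  $\theta$, were chosen small enough.

  Finally, suppose $\omega_t\equiv\omega$. Let $\tau$ be the time along the
  concatenated path, and drop the index $\delta$. The forms $\gamma_\tau$
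  vanish at both ends, and \eqref{eq:X} reads
  $\iota_X(\omega+d\gamma)=-\dot\gamma+dF$ for some functions $F_\tau$.
  For $\lambda\in[0,1]$, the form $\omega+\lambda\,d\gamma$ is K\"ahler by
  convexity. Let $\varphi^\lambda_\tau$ be the flow of the field defined by
  \[
    \iota_{X^\lambda}(\omega+\lambda\,d\gamma)=\lambda(-\dot\gamma+dF).
  \]
  Then $(\varphi^\lambda_\tau)^*(\omega+\lambda\,d\gamma_\tau)=\omega$. For
  $\lambda=1$ this says $\tilde\omega_t\equiv\omega$. It also shows that
  the end maps $\varphi^\lambda$ of these flows form a symplectic isotopy
  from the identity to $\varphi$.

  For any loop $\Gamma$ in $M$,
  \[
    \frac d{d\tau}\int_{\varphi^\lambda_\tau\Gamma}\lambda\gamma_\tau
    =-\int_{\varphi^\lambda_\tau\Gamma}\iota_{X^\lambda}\omega .
  \]
  So for each $\lambda$, the cylinder swept out as $\tau$ varies has
  $\omega$-area zero. By Stokes' theorem, the same holds for the cylinder
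  swept out by $\varphi^\lambda\Gamma$, $0\le\lambda\le\lambda_0$, for
  every $\lambda_0$. The closed one-forms generating the isotopy
  $\varphi^\lambda$ thus have no periods, and $\varphi$ is Hamiltonian.
\end{proof}

\subsection{Proof of the distance formula}

\begin{proof}[Proof of Theorems A and B]
  Let $\kappa_t$ be a path from $\kappa_0$ to $\kappa_1$. By
  Lemma~\ref{lem:harm} we may assume that $L^+=L_H$, after moving the
  endpoint within its $\DO$-orbit. Apply Proposition~\ref{prop:step} $N$
  times in succession, each time with error $\epsilon/N$. We obtain a path
  from $\kappa_0$ to a point of the orbit of $\kappa_1$ whose length is at
  most
  \[
    L_H(\kappa_t)+(1-\tfrac1m)^{N/2}L^-(\kappa_t)+2\epsilon .
  \]
  Together with \eqref{eq:lower}, this proves Theorem A.

  In the situation of Theorem B, $L^+=L_H=0$ from the start, so
  Lemma~\ref{lem:harm} is not needed. The last statement of the
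  proposition then applies at every step.
\end{proof}

\section{The completion of $\K/\DO$}\label{sec:compl}

With the distance formula established, the remaining work is
finite-dimensional. We first make this statement precise, then complete a
single K\"ahler cone, and finally let the complex structure vary.

\subsection{Finite-dimensionality}

\begin{cor}\label{cor:dim}
  After points at distance zero are identified, $(\K,\dq)$ has Hausdorff
  dimension at most $b_2(M)$.
\end{cor}

\begin{proof}
  The space of complex structures is separable and metrizable. So up to
  $\DO$, countably many Kuranishi families contain all K\"ahler complex
  structures. Consider one such family. By Theorem A, the point defined by
  $(J_\zeta,\omega)$ depends only on $(\zeta,[\omega])$.

  The spaces $H^{0,2}(J_\zeta)$ form a holomorphic vector bundle over $B$.
  Hence the pairs $(\zeta,\alpha)\in B\times H^2(M,\R)$ with $\alpha$ of
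  type $(1,1)$ for $J_\zeta$ form a real analytic set. This set is a
  countable union of manifolds on which $(\zeta,\alpha)\mapsto\alpha$ has
  constant rank. By the rank theorem and Lemma~\ref{lem:lift}, the pairs
  with $\alpha$ K\"ahler are covered by countably many products $Q\times
  Q'$ of closed cubes, such that $\dim Q\le b_2(M)$, the class $\alpha$
  depends only on the first factor, and there is a smooth family of
  K\"ahler forms over $Q\times Q'$. By Theorem A, the image of $Q\times
  Q'$ is a Lipschitz image of $Q$.
\end{proof}

\subsection{The completion of a K\"ahler cone}

Fix a K\"ahler complex structure with K\"ahler cone $\KC$, and let $d_H$
be the distance function of the Riemannian metric \eqref{eq:hodge}. The
following description parallels Clarke's completion of the cone of scalar
products on one tangent space \cite[\S4.1.3]{Cl}.

\begin{prop}\label{prop:cone}
  A sequence $\alpha_k$ in $\KC$ is $d_H$-Cauchy if and only if either
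  $V(\alpha_k)\to0$, or $\alpha_k$ converges to a class of positive volume
  in $\overline{\KC}$. Two Cauchy sequences are equivalent if and only if
  both are of the first kind, or both are of the second kind with the same
  limit.
\end{prop}

\begin{proof}
  By \eqref{eq:hodge}, $\langle\alpha,\beta\rangle_\alpha=2V'(\beta)$ and
  $\|\alpha\|_\alpha^2=nV$. Hence $\sqrt V$ is Lipschitz. Also, the ray
  from $\alpha$ to $0$ has length $4\sqrt{V/n}$, and multiplying a path by
  $\lambda>0$ multiplies its length by $\lambda^{m/2}$. Crossing from one
  ray to another near $0$, we get
  \begin{equation}\label{eq:apex}
    d_H(\alpha,\alpha')\le\tfrac4{\sqrt n}
    \bigl(\sqrt{V(\alpha)}+\sqrt{V(\alpha')}\bigr).
  \end{equation}
  So the sequences with $V(\alpha_k)\to0$ form exactly one equivalence
  class of Cauchy sequences.

  For $\theta\in\KC$ we have $V''(\theta,\theta)\ge0$, and therefore
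  \begin{equation}\label{eq:nef}
    \|\theta\|_\alpha\le\sqrt2\,V'(\theta)/\sqrt V .
  \end{equation}
  Integrating along a segment gives
  $d_H(\alpha,\alpha+\theta)\le
  2\sqrt2\,(\sqrt{V(\alpha+\theta)}-\sqrt{V(\alpha)})$. Suppose that
  $\alpha_k\to\alpha\in\overline{\KC}$. For each $\epsilon>0$, the class
  $\alpha+\epsilon\theta-\alpha_k$ is K\"ahler for large $k$, so
  \[
    \limsup_{k\to\infty}d_H(\alpha_k,\alpha+\epsilon\theta)\le
    2\sqrt2\,\bigl(\sqrt{V(\alpha+\epsilon\theta)}-\sqrt{V(\alpha)}\bigr).
  \]
  Letting $\epsilon\to0$ shows that all sequences converging to $\alpha$
  are Cauchy and equivalent to one another.

  Conversely, let $\alpha_k$ be Cauchy with $\lim V(\alpha_k)>0$. The case
  $m=1$ is trivial, so let $m\ge2$. By \eqref{eq:hodge} and \eqref{eq:nef},
  the derivative of $\log(V'(\theta)/V)$ in a direction $\beta$ has
  absolute value
  \[
    \frac{|\langle\theta,\beta\rangle_\alpha|}{2V'(\theta)}
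    \le\frac{\|\beta\|_\alpha}{\sqrt{2V}} .
  \]
  Along short paths issuing from late terms of the sequence, $V$ is
  bounded away from zero. Hence $\alpha_k^{m-1}\theta$ converges for every
  $\theta\in\KC$, and the limit depends only on the equivalence class of
  the sequence. As $\KC$ spans $H^{1,1}$, the same is true of the classes
  $\alpha_k^{m-1}$. By (K1),
  \[
    \alpha_k\theta^{m-1}\le(\alpha_k^{m-1}\theta)^{m-1}/(\alpha_k^m)^{m-2}.
  \]
  So the $\alpha_k$ are represented by positive forms of bounded mass, and
  they form a bounded sequence. By (K2), all its limit points coincide, and
  the limit depends only on the equivalence class.
\end{proof}

\subsection{Varying the complex structure}

\begin{proof}[Proof of Theorem C]
  Let $J$ occur in $\K'$, and let $J_\zeta$, $\zeta\in B$, be its Kuranishi
  family. Here $B$ is a ball and $H^{1,1}=H^2$. By (K3), there are a cone
  $\KC\subset H^2(M,\R)$ and a countable union $\Sigma$ of proper analytic
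  subsets of $B$ such that $\KC(J_\zeta)=\KC$ for $\zeta\notin\Sigma$.

  The set $B\setminus\Sigma$ is dense. It is also path connected, since the
  complex line through two of its points meets $\Sigma$ in a countable set.
  The openness in Lemma~\ref{lem:lift} now has two consequences. First,
  $\KC(J_\zeta)\subseteq\KC$ for every $\zeta$. Second, for each
  $\alpha\in\KC$, the set $\{\zeta\mid\alpha\in\KC(J_\zeta)\}$ is open and
  connected.

  Let $\U$ be an open neighborhood of $J$, in the space of complex
  structures, whose members have the form $\varphi^*J_\zeta$ with
  $\varphi\in\DO$. By the above and Lemma~\ref{lem:lift}, it has the
  following properties.
  \begin{enumerate}
  \item $\KC(J')\subseteq\KC$ for all $J'\in\U$, with equality on a dense
    subset of $\U$.
  \item Two K\"ahler structures with the same class, and with complex
    structures in $\U$, are joined by a path in $\K$ of constant class.
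  \end{enumerate}

  If two such neighborhoods overlap, (1) shows that their cones $\KC$
  agree. It also shows that the overlap contains a complex structure for
  which every class in $\KC$ is K\"ahler. The complex structures along any
  path in $\K'$ are covered by a finite chain of such neighborhoods. Thus
  $\KC$ is the same throughout $\K'$. By (2), any two elements of $\K'$
  with the same class are joined by a path of Hodge length zero.

  Every path in $\K'$ projects to a path in $\KC$ of the same Hodge length.
  Conversely, fix $J_*\in\U$ with $\KC(J_*)=\KC$. Every path in $\KC$ lifts
  to a path of K\"ahler forms for $J_*$, and this lift lies in $\K'$.
  Theorem A now gives $\dq(\kappa_0,\kappa_1)=d_H([\omega_0],[\omega_1])$,
  and Proposition~\ref{prop:cone} identifies the completion.
\end{proof}

The hypothesis $h^{2,0}=0$ cannot be dropped, because motion of the
K\"ahler class in directions of type $(2,0)+(0,2)$ is free.

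\begin{eg}\label{eg:k3}
  On a path component of K\"ahler structures on a K3 surface,
  \[
    \dq(\kappa_0,\kappa_1)
    =2\bigl|\sqrt{\Vol(M,g_0)}-\sqrt{\Vol(M,g_1)}\bigr| .
  \]
  By Lemma~\ref{lem:vol} and rescaling, it suffices to show that nearby
  structures of equal volume have distance zero. Consider the pairs
  $(\zeta,\alpha)$ near a given one, with $\alpha$ a K\"ahler class of
  fixed volume for $J_\zeta$. By the local Torelli theorem and
  Lemma~\ref{lem:lift}, they form an open set in the homogeneous space of
  pairs $(P,\alpha)$, where $P\subset H^2(M,\R)$ is a positive oriented
  plane and $\alpha\perp P$ has fixed positive square.

  Paths with $\dot\alpha\in P$ have Hodge length zero. With
  $N=(P\oplus\R\alpha)^\perp$, they are the paths tangent to
  $\mathrm{Hom}(P,N)\oplus\mathrm{Hom}(\R\alpha,P)$. In
  $\mathfrak{so}(3,19)$, brackets of these two summands span the remaining
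  tangent directions $\mathrm{Hom}(\R\alpha,N)$. By Chow's theorem, such
  paths join any two nearby pairs, and Theorem A gives the claim.
\end{eg}

\section{Superspace under curvature bounds}\label{sec:curv}

We now drop the K\"ahler condition and prove Theorem D. For $p>1$, we find
functions on $\M_{p,\Lambda}$ that change little along short paths and
together determine the geometry. For $p=1$, we show that a piece of a
manifold can be moved elsewhere at arbitrarily small cost.

\subsection{A gradient estimate}

Let $1<p\le2$ and $0<\tau\le1$. For a function $u$, write
$W=(1+|du|_g^2)^{1/2}$ and $E(u,g)=\frac1p\int_MW^p\mu_g$. For
$f\in C^\infty(M)$ with $|f|\le1$, define
\begin{equation}\label{eq:E}
  \E_\tau(f,g)=\min_u\Bigl(E(u,g)+\frac1{2\tau}\int_M(u-f)^2\mu_g\Bigr).
\end{equation}
There is a unique minimizer $u$, and truncation shows that $|u|\le1$. It
solves
\[
  \dv Y=(u-f)/\tau,\qquad Y=W^{p-2}\nabla u .
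\]
Bounded weak solutions of this equation are $C^{1,\alpha}$ \cite{To}, so
$u$ is smooth by Schauder theory.

\begin{lem}\label{lem:grad}
  The minimizer satisfies
  \[
    \int_MW^{2p}\mu_g\le C(n,p)
    \Bigl(\tau^{-2}\Vol(M,g)+\int_M\Ric_-^p\,\mu_g\Bigr).
  \]
\end{lem}

\begin{proof}
  We have $\nabla Y=S\circ\nabla^2u$, where
  $S=W^{p-2}\bigl(I+(p-2)W^{-2}\nabla u\otimes du\bigr)$. The endomorphism
  $S$ is symmetric, with eigenvalues $\lambda_i\ge(p-1)W^{p-2}$. In an
  orthonormal eigenbasis,
  \[
    \tr(\nabla Y\circ\nabla Y)=\sum_{i,j}\lambda_i\lambda_j
    (\nabla^2u)_{ij}^2\ge(p-1)^2W^{2p-4}|\nabla^2u|^2 .
  \]
  Put $Q=\int W^{2p-4}|\nabla^2u|^2$ and $R=\int W^{2p}$. The integrated
  Bochner formula
  $\int\tr(\nabla Y\circ\nabla Y)=\int\bigl((\dv Y)^2-\Ric(Y,Y)\bigr)$
  gives
  \[
    (p-1)^2Q\le4\tau^{-2}\Vol(M,g)+\int\Ric_-W^{2p-2}.
  \]
  On the other hand, $|u|\le1$ implies
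  \[
    R-\int W^{2p-2}=-\int u\,\dv(W^{2p-2}\nabla u)
    \le(\sqrt n+2)\int W^{2p-2}|\nabla^2u|\le(\sqrt n+2)\sqrt{RQ}.
  \]
  Combining the two inequalities,
  \[
    R\le C\Bigl(\tau^{-2}\Vol(M,g)+\int(1+\Ric_-)W^{2p-2}\Bigr).
  \]
  Apply Young's inequality with exponents $p$ and $p/(p-1)$ to the last
  integrand. The resulting multiple of $R$ is absorbed on the left.
\end{proof}

The exponent $2p$ is exactly what is needed to pair the energy density
with a velocity in $L^2$. It is essential that the next bound involves no
derivatives of $f$.

\begin{prop}\label{prop:lip}
  For every path $g_t$ in $\M_{p,\Lambda}$ and every smooth $f$ with
  $|f|\le1$,
  \[
    |\E_\tau(f,g_1)-\E_\tau(f,g_0)|\le C(n,p)
    \bigl(\tau^{-2}\max_t\Vol(M,g_t)+\Lambda\bigr)^{1/2}L(g_t).
  \]
\end{prop}

\begin{proof}
  The metrics $g_t$ and $g_{t'}$ agree up to a factor $1+O(|t-t'|)$, so
  $t\mapsto\E_\tau(f,g_t)$ is Lipschitz. At almost every $t$, its
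  derivative equals that of the functional in \eqref{eq:E} with the
  minimizer at time $t$ held fixed. In absolute value this is at most
  $C\int|\dot g_t|(W^p+\tau^{-1})\mu_{g_t}$. Now use the Cauchy--Schwarz
  inequality and Lemma~\ref{lem:grad}.
\end{proof}

\subsection{Separation for $p>1$}

\begin{thm}\label{thm:sep}
  If $p>1$ and $d_{p,\Lambda}(g_0,g_1)=0$, then $g_0$ and $g_1$ are
  isometric.
\end{thm}

\begin{proof}
  Take paths in $\M_{p,\Lambda}$ from $g_0$ to $\varphi_k^*g_1$, with
  $\varphi_k\in\D$, whose lengths tend to zero. By Lemma~\ref{lem:vol}, the
  volumes along these paths are bounded, and
  \begin{equation}\label{eq:tv}
    (\varphi_k)_*\mu_{g_0}\to\mu_{g_1}\quad\text{in total variation.}
  \end{equation}
  After changing $\Lambda$, we may therefore assume that $p\le2$.

  Let $f$ be smooth with $|f|\le1$. Then
  $\E_\tau(f\circ\varphi_k,\varphi_k^*g_1)=\E_\tau(f,g_1)\le E(f,g_1)$.
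  Choose $\tau_k\to0$ so slowly that the error in
  Proposition~\ref{prop:lip} tends to zero. We obtain functions $u_k$ with
  $|u_k|\le1$ and
  \begin{equation}\label{eq:uk}
    E(u_k,g_0)+\frac1{2\tau_k}\int_M(u_k-f\circ\varphi_k)^2\mu_{g_0}
    \le E(f,g_1)+o(1).
  \end{equation}
  By Rellich's theorem, $f\circ\varphi_k$ has a subsequence converging in
  $L^1$. Apply this to the components of an embedding
  $M\subset[-1,1]^N$. After passing to a subsequence, $\varphi_k$ converges
  almost everywhere to a map $\varphi$. By \eqref{eq:tv},
  $\varphi_*\mu_{g_0}=\mu_{g_1}$.

  For every $f$ as above, \eqref{eq:uk} and lower semicontinuity give
  $f\circ\varphi\in W^{1,p}$ and $E(f\circ\varphi,g_0)\le E(f,g_1)$.
  Replace $f$ by $\lambda f$, subtract the common constant $\frac1p\Vol$,
  divide by $\lambda^2$, and let $\lambda\to0$. Fatou's lemma yields
  \begin{equation}\label{eq:dir}
    \int_M|d(f\circ\varphi)|_{g_0}^2\,\mu_{g_0}\le
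    \int_M|df|_{g_1}^2\,\mu_{g_1}.
  \end{equation}
  By scaling and density, this holds for all $f\in W^{1,2}$.

  Now reverse the paths and pull them back by $\varphi_k^{-1}$. The same
  argument shows that a further subsequence of $\varphi_k^{-1}$ converges
  almost everywhere to a measure-preserving map $\psi$ satisfying the
  analog of \eqref{eq:dir}. For continuous $f$ and $f'$, \eqref{eq:tv}
  implies
  \[
    \int_M(f\circ\varphi)f'\,\mu_{g_0}=\int_Mf\,(f'\circ\psi)\,\mu_{g_1}.
  \]
  So composition with $\varphi$ and composition with $\psi$ are mutually
  adjoint isometries of the $L^2$ spaces. They are therefore inverse to
  each other.

  Neither operator increases the Dirichlet integral, so both preserve it,
  and hence they intertwine the two Laplacians. They then preserve
  $C^\infty(M)$, which is the common domain of all powers of the Laplacian.
  Thus $\varphi$ and $\psi$ agree almost everywhere with mutually inverse
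  smooth maps. Comparing principal symbols of the Laplacians gives
  $\varphi^*g_1=g_0$.
\end{proof}

\begin{cor}\label{cor:calabi}
  In Theorem B, suppose that the paths can be chosen with Calabi energy
  $\int_M\Scal^2\mu_g$ bounded independently of $\epsilon$. Then the
  metrics defined by $J_0$ and $J_1$ are isometric.
\end{cor}

\begin{proof}
  For a K\"ahler metric, $\int(|\Ric|^2-\frac12\Scal^2)\,\mu_g$ depends
  only on $c_1$ and $[\omega]$ \cite{Ca}. So Theorem~\ref{thm:sep} applies
  with $p=2$.
\end{proof}

\subsection{Failure of separation for $p\le1$}

We regard the flat $w$-plane as a double cover of the $Z$-plane via
$Z=w^2$. Moving the branch point once around a disk exchanges the two
sheets above that disk. Since a point has capacity zero, this motion can
be made arbitrarily cheap.

Let $c$ be a smooth function supported in
$N=\{|Z-1|\le\frac1{10}\}$. Let $h_\pm$ be the metric on $\C$ that equals
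$e^{2c(w^2)}|dw|^2$ on the component of $\{w^2\in N\}$ containing $\pm1$,
and equals $|dw|^2$ elsewhere.

\begin{lem}\label{lem:swap}
  There is a constant $\Lambda_0$, depending only on $c$, with the
  following property. For every $\epsilon>0$, there is a path of length
  less than $\epsilon$ from $h_+$ to $\varphi^*h_-$, where $\varphi$ is a
  diffeomorphism equal to the identity for $|w|\ge2$. All metrics of the
  path equal $|dw|^2$ for $|w|\ge2$ and have total absolute curvature at
  most $\Lambda_0$.
\end{lem}

\begin{proof}
  Fix a smooth function $\beta>0$ on $\C$ with $\beta(Z)=1/(4|Z|)$ for
  $|Z|\ge1$. Fix also a smooth $\vartheta\ge0$ on $[0,\infty)$ with
  $\vartheta(0)>0$ and $\vartheta=0$ on $[1,\infty)$. For
  $0<r\le\frac12$, $0<s\le r^2$ and $t\in[0,1]$, put
  \[
    \beta_r(Z)=r^{-2}\beta(Z/r^2),\qquad q_t=1-e^{2\pi it},\qquad
    \pi_t(w)=w^2+q_t .
  \]
  Let $c_t$ equal $c\circ\pi_t$ on the component of $\pi_t^{-1}(N)$
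  containing $e^{\pi it}$, and let it vanish elsewhere. Define smooth
  metrics
  \[
    G_t=e^{2c_t}\,\beta_r(\pi_t(w))\,
    \bigl(4|w|^2+s\,\vartheta(|w|^2/s)\bigr)\,|dw|^2 .
  \]
  For $|w|^2\ge s$, we have $G_t=e^{2c_t}\pi_t^*(\beta_r|dZ|^2)$. For
  $|w|\ge r$, we have $G_0=h_+$ and $G_1=h_-$.

  The total absolute curvature of a metric $e^{2f}|dw|^2$ is
  $\int|\Delta f|$. This integral is invariant under conformal changes of
  coordinate, and it doubles under $\pi_t$. Treating the three factors of
  $G_t$ separately, we obtain a bound independent of $r$, $s$ and $t$.

  On $\{|w|\le r\}$, we have $G_0=G_1=e^{2f}|dw|^2$ with
  $C^{-1}|w|^2/r^2\le e^{2f}\le C$. So $f$ is bounded above, and its $L^2$
  norm is at most $Cr$. Using $e^{2\sigma f}|dw|^2$, $\sigma\in[0,1]$, on
  this disk, we join $h_+$ to $G_0$ and $h_-$ to $G_1$. These paths have
  length at most $Cr$ and uniformly bounded total absolute curvature.

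  It remains to shorten $G_t$. Choose a logarithmic cutoff
  $\chi:\C\to[0,1]$ with $\chi(Z)=1$ for $|Z|\le s$, with $\chi(Z)=0$ for
  $|Z|\ge\sqrt s$, and with $\int|d\chi|^2\le C/|\log s|$. Let $\varphi_t$
  be the flow of the bounded smooth vector field $X_t$ given by
  \[
    \dot w=\frac{\chi(w^2)-1}{2w}\,\dot q_t .
  \]
  Along the flow, $Z=\pi_t(w)$ moves with velocity
  $\xi_t=\chi(Z-q_t)\dot q_t$. We estimate $\dot G_t+\Lie_{X_t}G_t$ in
  three regions, with constants $C_r$ independent of $s$.
  \begin{enumerate}
  \item Where $|w|^2\ge\sqrt s$, it vanishes, because $Z$ is constant along
    the flow. This region contains the support of $c_t$.
  \item Where $s\le|w|^2\le\sqrt s$, it equals
    $\pi_t^*\Lie_{\xi_t}(\beta_r|dZ|^2)$. The square of its $L^2$ norm
    there is at most $C_r(s+1/|\log s|)$.
  \item Where $|w|^2\le s$, we have $X_t=0$ and $|\dot G_t|_{G_t}\le C_r$.
    This region has area at most $C_rs^2$.
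  \end{enumerate}
  Hence $L(\varphi_t^*G_t)\to0$ as $s\to0$ with $r$ fixed. For $|w|\ge2$,
  the flow is $\varphi_t(w)=w\sqrt{1-q_t/w^2}$. There
  $\varphi_t^*G_t=|dw|^2$, and $\varphi_1$ is the identity.

  Put $\varphi=\varphi_1$, and concatenate the paths from $h_+$ to $G_0$,
  from $G_0$ to $\varphi^*G_1$, and from $\varphi^*G_1$ to $\varphi^*h_-$.
  Choosing first $r$ and then $s$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
  The case $p>1$ is Theorem~\ref{thm:sep}, so let $p\le1$. Embed
  $\{|w|\le100\}\times T^{n-2}$ in a ball of $M$, where $T^{n-2}$ is a flat
  torus of diameter at most $1$ (a point if $n=2$). Extend the flat product
  metric to $M$, and let $S_0$ be the maximum of $|\Scal|$ for this
  extension. Choose $c$ with $|c|\le\frac1{100}$ so that $|\Scal|>S_0$
  somewhere for $h_\pm$.

  Define $g_\pm$ by replacing the flat metric on $\{|w|\le2\}$ with
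  $h_\pm$. In both metrics, also insert at $w=3$ a translate of the bump
  that $h_+$ has at $w=1$. The set $\{|\Scal|>S_0\}$ then has diameter less
  than $3$ for $g_+$ and greater than $3$ for $g_-$. So these metrics are
  not isometric.

  Multiply the paths of Lemma~\ref{lem:swap} by $T^{n-2}$, leaving the
  metric unchanged outside $\{|w|\le2\}\times T^{n-2}$. We get arbitrarily
  short paths from $g_+$ to metrics isometric to $g_-$. Along them,
  $\int|\Rm|\,\mu_g$ and the volume are uniformly bounded. Since
  $\Ric_-^p\le1+\Ric_-$, all these paths lie in a single $\M_{p,\Lambda}$,
  and $d_{p,\Lambda}(g_+,g_-)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABE} W.~Arendt, M.~Biegert and A.~F.~M.~ter Elst,
  \emph{Diffusion determines the manifold}, J. Reine Angew. Math.
  \textbf{667} (2012), 1--25.

\bibitem{Ca} E.~Calabi, \emph{Extremal K\"ahler metrics}, Seminar on
  Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton, 1982,
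  259--290.

\bibitem{CDF} G.~Calsamiglia, B.~Deroin and S.~Francaviglia,
  \emph{Branched projective structures with Fuchsian holonomy}, Geom.
  Topol. \textbf{18} (2014), 379--446.

\bibitem{CM} A.~Cianchi and V.~Maz'ya, \emph{Second-order two-sided
  estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal.
  \textbf{229} (2018), 569--599.

\bibitem{Cl} B.~Clarke, \emph{The completion of the manifold of Riemannian
  metrics with respect to its $L^2$ metric}, Ph.D. thesis, University of
  Leipzig, arXiv:0904.0159.

\bibitem{CR} B.~Clarke and Y.~A.~Rubinstein, \emph{Ricci flow and the
  metric completion of the space of K\"ahler metrics}, Amer. J. Math.
  \textbf{135} (2013), 1477--1505.

\bibitem{DP} J.-P.~Demailly and M.~P\u aun, \emph{Numerical
  characterization of the K\"ahler cone of a compact K\"ahler manifold},
  Ann. of Math. \textbf{159} (2004), 1247--1274. Theorem numbers refer to
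  arXiv:math/0105176.

\bibitem{Do} S.~K.~Donaldson, \emph{Remarks on gauge theory, complex
  geometry and $4$-manifold topology}, Fields Medallists' Lectures, World
  Scientific, 1997, 384--403.

\bibitem{Eb} D.~G.~Ebin, \emph{The manifold of Riemannian metrics}, Proc.
  Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

\bibitem{EP} Y.~Eliashberg and L.~Polterovich, \emph{Bi-invariant metrics
  on the group of Hamiltonian diffeomorphisms}, Internat. J. Math.
  \textbf{4} (1993), 727--738.

\bibitem{FX} J.~Fu and J.~Xiao, \emph{Teissier's problem on
  proportionality of nef and big classes over a compact K\"ahler manifold},
  arXiv:1410.4878.

\bibitem{Fu} A.~Fujiki, \emph{Moduli space of polarized algebraic
  manifolds and K\"ahler metrics}, Sugaku Expositions \textbf{5} (1992),
  173--191.

\bibitem{FS} A.~Fujiki and G.~Schumacher, \emph{The moduli space of
  K\"ahler structures on a real compact symplectic manifold}, Publ. Res.
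  Inst. Math. Sci. \textbf{24} (1988), 141--168.

\bibitem{Hu} D.~Huybrechts, \emph{Products of harmonic forms and rational
  curves}, Doc. Math. \textbf{6} (2001), 227--239.

\bibitem{KS} K.~Kodaira and D.~C.~Spencer, \emph{On deformations of
  complex analytic structures, III}, Ann. of Math. \textbf{71} (1960),
  43--76.

\bibitem{Ku} M.~Kuranishi, \emph{New proof for the existence of locally
  complete families of complex structures}, Proc. Conf. Complex Analysis
  (Minneapolis, 1964), Springer, 1965, 142--154.

\bibitem{Ma} G.~Magn\'usson, \emph{The geometry of K\"ahler cones},
  arXiv:1211.6934.

\bibitem{MM} P.~W.~Michor and D.~Mumford, \emph{Vanishing geodesic
  distance on spaces of submanifolds and diffeomorphisms}, Doc. Math.
  \textbf{10} (2005), 217--245.

\bibitem{Mio} W.~Mio, \emph{The metric quotient of the Ebin distance by
  diffeomorphisms is a ray}, arXiv:2612.03599.

\bibitem{Na} J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math.
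  \textbf{60} (1954), 383--396.

\bibitem{PW} P.~Petersen and G.~Wei, \emph{Relative volume comparison with
  integral curvature bounds}, Geom. Funct. Anal. \textbf{7} (1997),
  1031--1045.

\bibitem{St} J.~Streets, \emph{A concentration-collapse decomposition for
  $L^2$ flow singularities}, Comm. Pure Appl. Math. \textbf{69} (2016),
  257--322.

\bibitem{Ti} G.~Tian, \emph{Smoothness of the universal deformation space
  of compact Calabi--Yau manifolds and its Petersson--Weil metric},
  Mathematical Aspects of String Theory, World Scientific, 1987, 629--646.

\bibitem{To} P.~Tolksdorf, \emph{Regularity for a more general class of
  quasilinear elliptic equations}, J. Differential Equations \textbf{51}
  (1984), 126--150.

\bibitem{Tr} A.~J.~Tromba, \emph{Teichm\"uller theory in Riemannian
  geometry}, Birkh\"auser, 1992.

\bibitem{Wi} P.~M.~H.~Wilson, \emph{Sectional curvatures of K\"ahler
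  moduli}, Math. Ann. \textbf{330} (2004), 631--664.

\end{thebibliography}

\end{document}
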